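\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Betti numbers of monomial ideals, antiholes, and the colex lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nagel and Reiner asked when a monomial ideal $I$ generated in degree $d$ has total Betti numbers at least those of the colexsegment-generated ideal $J$ with equally many generators. We show that a graph and all its induced subgraphs have this property exactly when the graph has no antihole. This extends their theorem on shifted skew shapes and Goff's theorem on bipartite graphs to the largest possible hereditary class.

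We also show that the bound holds for every $I$ up to a factor independent of the number of generators. For $d=2$ one always has $\beta_i(I)\ge\beta_i(J)/(6i)$, which is optimal apart from the constant $6$. For arbitrary $d$ the factor is polynomial in $i$. Finally, for large $g$ no quadratic monomial ideal with $g$ generators minimizes all Betti numbers at once, which answers another question of Nagel and Reiner.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $I$ be an ideal in a polynomial ring $S$ over an arbitrary field $k$, minimally generated by $g$ monomials of degree $d\ge 2$. We study how small the Betti numbers $\beta_i(I)=\dim_k\Tor_i^S(I,k)$ can be in terms of $g$ and $d$. Polarization preserves all these numbers, so in the proofs $I$ is squarefree.

The benchmark proposed by Nagel and Reiner \cite{NR} is the ideal $J=J_g$ generated by the first $g$ squarefree monomials of degree $d$ in colexicographic order. By \cite[\S3.3]{NR},
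\begin{equation}\label{colex}
\beta_i(J)=\sum_{j=1}^g\binom{w_j}{i},
\qquad\text{where }w_j:=\min\Big\{w\ge0:\ j\le\binom{w+d}{d}\Big\}.
\end{equation}
The ideal $I$ \emph{obeys the colex lower bound} if $\beta_i(I)\ge\beta_i(J)$ for all $i$, and \cite[Question 1.1]{NR} asks which ideals do.

Our first result concerns the edge ideal $I(G)$ of a graph $G$. An \emph{antihole} in $G$ is an induced subgraph isomorphic to the complement of a cycle of length at least five.

\begin{theorem}\label{main-antihole}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item[(i)] $G$ has no antihole.
\item[(ii)] The edge ideal of every induced subgraph of $G$ obeys the colex lower bound.
\end{enumerate}
\end{theorem}

Condition (i) holds for bipartite graphs, for chordal and weakly chordal graphs, and for graphs with no triangle and no induced $5$-cycle. Our second result needs no hypothesis on the ideal.

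\begin{theorem}\label{main-universal}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] Every monomial ideal $I$ generated in degree $2$ satisfies
$$\beta_i(I)\ \ge\ \frac{\beta_i(J)}{6i}\qquad\text{for all }i\ge1.$$
\item[(ii)] There is $c_d>0$, depending only on $d$, such that every monomial ideal $I$ generated in degree $d$ satisfies
$$\beta_i(I)\ \ge\ c_d\,\frac{\beta_i(J)}{i^{\,2d-2}}\qquad\text{for all }i\ge1.$$
\item[(iii)] For each $i\ge2$, some monomial ideal $I$ generated in degree $d$ has $\beta_i(I)=1$ and $\beta_i(J)=\binom{i+d-2}{d-1}$.
\end{enumerate}
\end{theorem}

For quadratic ideals and $i\ge2$, the best possible factor therefore lies between $1/(6i)$ and $1/i$. For all fixed $d$ and $i$, part (ii) and \eqref{colex} show that the least possible value of $\beta_i(I)$ has order $g^{1+i/d}$ as $g\to\infty$. By (iii), a loss polynomial in $i$ is unavoidable. For $d\ge3$ we do not determine its exponent, which lies between $d-1$ and $2d-2$.

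Nagel and Reiner also asked \cite[Remark 5.2]{NR} whether, at least in degree two, some other ideal could replace $J$ as a lower bound for all ideals. It cannot.

\begin{theorem}\label{main-nomin}
For all sufficiently large $g$, no quadratic monomial ideal with $g$ minimal generators minimizes every $\beta_i$ among such ideals.
\end{theorem}

Let us compare these statements with earlier work. Nagel and Reiner proved the colex lower bound for strongly stable and squarefree strongly stable ideals, for Ferrers hypergraphs, and for the graphs of shifted skew shapes \cite[Propositions 4.1--4.3]{NR}. They also noted that it fails for the $5$-cycle. Goff \cite{Goff} proved their finer conjecture on bipartite graphs and deduced the colex lower bound for all bipartite graphs. These two classes of graphs are closed under taking induced subgraphs, so both lie in the class of Theorem~\ref{main-antihole}. Lower bounds in terms of the number of generators were also given by R\"omer \cite{Romer} for ideals with linear resolution, and by Goff \cite{Goff2} for hyperforests.

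For arbitrary monomial ideals, the closest result we know is the bound of Brun and R\"omer \cite{BR} in terms of projective dimension, recalled in \eqref{BR}. For fixed $i$ it gives a lower bound of order $g^{(i+1)/d}$, short of the true order by a factor $g^{1-1/d}$. It is an ingredient in our proof of Theorem~\ref{main-universal}(ii).

The paper has three parts.

Part I shows that a graph without antiholes can be split at any vertex in a way that controls its Betti numbers (Proposition~\ref{splitting}). Repeated splitting bounds them below by those of a Ferrers graph (Theorem~\ref{ferrers}), and Theorem~\ref{main-antihole} follows.

Part II proves the lower bounds in Theorem~\ref{main-universal}. In degree two the key step is a count obtained from linear algebra (Proposition~\ref{count}). In higher degrees we restrict to a random set of variables.

Part III gives the examples behind Theorems~\ref{main-universal}(iii) and \ref{main-nomin}. The Epilogue records what remains open, and the Appendix proves a lemma on generic matrices.

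\tableofcontents

\section{PART I. Graphs without antiholes}

\subsection{Betti numbers, restriction, and localization}

Let $I\subset S=k[V]$ be a squarefree monomial ideal with Stanley--Reisner complex $\Delta$. We identify squarefree monomials and multidegrees with subsets of $V$. Write $\Delta_W$ for the subcomplex induced on $W\subseteq V$. Hochster's formula \cite[Corollary 5.12]{MS} states that
\begin{equation}\label{hochster}
\beta_{i,W}(I)=\dim_k\tH_{|W|-i-2}(\Delta_W;k).
\end{equation}
In particular, deleting variables outside $W$, together with the generators that they divide, does not change $\beta_{i,W}$. If $I$ is generated in degree $d$ and $\beta_{i,W}(I)\ne0$, then
\begin{equation}\label{degrees}
i+d\le|W|\le d(i+1),
\end{equation}
the upper bound coming from the Taylor resolution.

For a face $F$ of $\Delta$, let $I^F\subset k[V\setminus F]$ be the ideal obtained by setting the variables in $F$ equal to $1$. The same substitution turns a minimal multigraded resolution of $I$ into a multigraded free resolution of $I^F$. Hence
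\begin{equation}\label{localize}
\beta_{i,W}(I^F)\le\sum_{F'\subseteq F}\beta_{i,W\cup F'}(I)\qquad\text{for }W\subseteq V\setminus F.
\end{equation}

The next observation is immediate from the definition of $w_j$.

\begin{lemma}\label{sort}
Let $h_1\le\cdots\le h_g$ be nonnegative integers such that, for every $w$, at most $\binom{w+d}{d}$ of them are at most $w$. Then $h_j\ge w_j$ for all $j$.
\end{lemma}

For a graph $G$ on $V$, write $\overline G$ for its complement and $G-A$ for the subgraph induced on $V\setminus A$. Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. The complex $\Delta(G)$ of $I(G)$ consists of the independent sets of $G$. Put
$$
P_G(t):=\sum_{i\ge0}\beta_i(I(G))\,t^i,\qquad q:=1+t,\qquad [a]:=1+q+\cdots+q^{a-1},
$$
with $[0]=0$. Inequalities between polynomials are meant coefficientwise in $t$. By \eqref{hochster},
\begin{equation}\label{series}
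1+tP_G=\sum_{W\subseteq V}\sum_{j}\dim_k\tH_j(\Delta(G)_W)\,t^{|W|-j-1}.
\end{equation}

\subsection{Splitting a graph at a vertex}\label{sec-split}

Fix a vertex $x$ of $G$, and put
$$Z:=N(x),\qquad z:=|Z|,\qquad L:=G-N[x].$$
Let $G^+$ be the graph on $V$ formed by the edges of $G$ that meet $Z$. Each edge of $G$ lies in exactly one of $G^+$ and $L$. Write $\Delta=\Delta(G)$ and $\Delta^+=\Delta(G^+)$, so that $\Delta\subseteq\Delta^+$. This subsection proves the following.

\begin{proposition}\label{splitting}
\begin{enumerate}
\item[(i)] If $L$ has no edges, then $P_G=[z]+qP_{G-x}$.
\item[(ii)] If $G$ has no antihole, then neither does $G^+$, and $P_G\ge P_{G^+}+q^zP_L$.
\end{enumerate}
\end{proposition}

The main point is the next lemma. The vertices $s,s'$ in its proof behave like the two-pairs that Nguyen and Vu \cite{NV} use to study edge ideals of weakly chordal graphs.

\begin{lemma}\label{onto}
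If $G$ has no antihole, then $\tH_*(\Delta_W)\to\tH_*(\Delta^+_W)$ is surjective for every $W\subseteq V\setminus\{x\}$.
\end{lemma}

\begin{proof}
We use induction on $|W|$. If $W$ contains no edge of $L$, the two complexes coincide. Otherwise let $ss'\subseteq W$ be an edge of $L$. Let $A$ be the set of vertices of $W\setminus\{s,s'\}$ adjacent in $G^+$ to neither $s$ nor $s'$. Then $W\setminus A\subseteq Z\cup\{s,s'\}$.

We claim that $s$ and $s'$ lie in different components of the subgraph of $\overline G$ induced on $W\setminus A$. In that subgraph they are nonadjacent and have no common neighbor. A shortest path between them would thus have at least three edges, and its interior would lie in $Z$. In $\overline G$ the vertex $x$ is adjacent to $s$ and $s'$ but to no vertex of $Z$. The path and $x$ would therefore form an antihole of $G$. This proves the claim.

So $W\setminus A=B\sqcup B'$, where $s\in B$, $s'\in B'$, and $G$ contains all edges between $B$ and $B'$. All of these except $ss'$ belong to $G^+$. Consequently
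$$
\Delta^+_W=\Delta^+_{B\cup A\cup\{s'\}}\ \cup\ \Delta^+_{B'\cup A\cup\{s\}}.
$$
The two pieces meet in $\Delta^+_{A\cup\{s,s'\}}$, which is a cone. In the first piece the link of $s'$ is the cone $\Delta^+_{A\cup\{s\}}$, so deleting $s'$ does not change the homology. The same holds for $s$ in the second piece. By the Mayer--Vietoris sequence, $\tH_*(\Delta^+_W)$ is spanned by the images of $\tH_*(\Delta^+_{B\cup A})$ and $\tH_*(\Delta^+_{B'\cup A})$. By induction, classes in these two groups are represented by cycles of $\Delta_{B\cup A}$ and $\Delta_{B'\cup A}$, which are subcomplexes of $\Delta_W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{splitting}]
For $W\subseteq V\setminus\{x\}$, the complex $\Delta_{W\cup\{x\}}$ is obtained from $\Delta_W$ by attaching a cone over $\Delta(L)_{W\setminus Z}$. This gives an exact sequence
$$
\cdots\to\tH_j(\Delta(L)_{W\setminus Z})\to\tH_j(\Delta_W)\xrightarrow{\ \rho\ }\tH_j(\Delta_{W\cup\{x\}})\to\tH_{j-1}(\Delta(L)_{W\setminus Z})\to\cdots.
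$$
If $r_j(W)$ denotes the rank of $\rho$ in degree $j$, then
$$
\dim\tH_j(\Delta_W)+\dim\tH_{j+1}(\Delta_{W\cup\{x\}})
=\dim\tH_j(\Delta(L)_{W\setminus Z})+r_j(W)+r_{j+1}(W).
$$
Multiply by $t^{|W|-j-1}$ and sum over $W$ and $j$. By \eqref{series},
\begin{equation}\label{rank}
1+tP_G=q^z(1+tP_L)+qR_G,\qquad\text{where }R_G:=\sum_{W,j}r_j(W)\,t^{|W|-j-1}.
\end{equation}

(i) Here $\Delta(L)_{W\setminus Z}$ is a nonempty simplex or $\{\varnothing\}$. So $\rho$ is injective for $W\ne\varnothing$, and it is zero for $W=\varnothing$. Thus $R_G=tP_{G-x}$, and \eqref{rank} gives the formula.

(ii) Suppose $\overline{G^+}$ has an induced cycle of length at least five. It is not an induced cycle of $\overline G$, so it uses an edge $ss'$ of $L$. Since $V\setminus Z$ is a clique of $\overline{G^+}$, all its other vertices lie in $Z$. Replacing $ss'$ by the path $s,x,s'$ gives a longer induced cycle of $\overline G$, a contradiction.

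Next consider the commutative square
$$
\begin{matrix}
\tH_j(\Delta_W)&\longrightarrow&\tH_j(\Delta_{W\cup\{x\}})\\
\downarrow&&\downarrow\\
\tH_j(\Delta^+_W)&\longrightarrow&\tH_j(\Delta^+_{W\cup\{x\}}).
\end{matrix}
$$
The left map is surjective by Lemma~\ref{onto}, so the rank of the bottom map is at most that of the top map. Hence $R_{G^+}\le R_G$. For $G^+$, identity \eqref{rank} reads $1+tP_{G^+}=q^z+qR_{G^+}$. Subtracting this from \eqref{rank} gives the inequality.
\end{proof}

\subsection{Comparison with Ferrers graphs}

\begin{theorem}\label{ferrers}
Let $G$ have no antihole, and let $X$ be any vertex cover of $G$. One can order $X=\{x_1,\dots,x_c\}$ and assign each edge to one of its ends in $X$ so that
$$P_G\ \ge\ \sum_{j=1}^c q^{j-1}[a_j],$$
where $a_j$ is the number of edges assigned to $x_j$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices plus the number of edges. There is nothing to prove without edges. If $X=V$, remove one vertex from $X$; it will be listed last, with no edge assigned. So we may choose $x\notin X$. In the notation of Section~\ref{sec-split} we have $Z\subseteq X$. If $Z=\varnothing$, apply induction to $G-x$. Otherwise there are two cases.

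\smallskip\noindent{\sf Case 1.} $L$ has no edges.
Apply induction to $G-x$ with the cover $Z$, obtaining numbers $a'_1,\dots,a'_z$. By Proposition~\ref{splitting}(i),
$$P_G\ge\sum_{j=1}^z q^{j-1}\big(1+q[a'_j]\big)=\sum_{j=1}^zq^{j-1}[a'_j+1].$$
Assign each edge at $x$ to its end in $Z$, and list $X\setminus Z$ last.

\smallskip\noindent{\sf Case 2.} $L$ has an edge.
Both $G^+$ and $L$ are smaller than $G$ and have no antihole. Apply induction to $G^+$ with the cover $Z$, and to $L$ with the cover $X\setminus Z$. List $Z$ before $X\setminus Z$, and use Proposition~\ref{splitting}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-antihole}]
Condition (i) passes to induced subgraphs, so to deduce (ii) it suffices to treat $G$ itself. Theorem~\ref{ferrers} gives $P_G\ge\sum q^{r+s}$, summed over $g$ distinct pairs $(r,s)$ of nonnegative integers. At most $\binom{w+2}{2}$ such pairs have $r+s\le w$. By Lemma~\ref{sort}, $P_G\ge\sum_jq^{w_j}$, which is the colex lower bound by \eqref{colex}.

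Conversely, Example~\ref{cyclic} below shows that an antihole on $n\ge5$ vertices has $\beta_{n-3}(I)=1<n-3=\beta_{n-3}(J)$.
\end{proof}

\begin{remark}
If $a_j<a_{j+1}$, exchanging the two numbers lowers the sum in Theorem~\ref{ferrers} by $tq^{j-1}([a_{j+1}]-[a_j])\ge0$. For decreasing $a_j$, the sum is the Betti polynomial of the Ferrers graph with these row lengths \cite[\S2.6]{NR}. If $G$ is bipartite and $X$ is one side, the $a_j$ must be the degrees, and we recover the ungraded form of Goff's theorem \cite{Goff}.
\end{remark}

\section{PART II. Lower bounds for all ideals}

\subsection{Cuts}

We first describe a configuration that forces many syzygies to involve a given edge. Related nonvanishing arguments appear in \cite{Goff, Kimura}. A binomial coefficient with negative upper entry is taken to be zero.

\begin{definition}
A \emph{cut} for an edge $uv$ of $G$ is a pair $(F,Y)$ of disjoint subsets of $V\setminus\{u,v\}$ such that
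\begin{enumerate}
\item[$\bullet$] $F$ is independent and contains no neighbor of $u$ or $v$, and
\item[$\bullet$] $u$ and $v$ lie in different components of the complement of $G-(N[F]\cup Y)$.
\end{enumerate}
Its \emph{size} is $|F|+|Y|$.
\end{definition}

\begin{lemma}\label{cut}
If $G$ has $n$ vertices and $uv$ has a cut of size at most $c$, then
$$\sum_{W\ni u,v}\beta_{i,W}(I(G))\ge\binom{n-2-c}{i}.$$
\end{lemma}

\begin{proof}
The ideal $I(G)^F$ is generated by the neighbors of $F$ and the edges of $G-N[F]$. Its complex is therefore disconnected on every $W\subseteq V\setminus(F\cup Y)$ containing $u$ and $v$. If $|W|=i+2$, then $\beta_{i,W}(I(G)^F)\ge1$ by \eqref{hochster}. Now sum \eqref{localize} over these $W$.
\end{proof}

\begin{definition}
Let $D$ be an integer. A set $U\subseteq N(v)$ is \emph{$D$-linked at $v$} if no edge $vu$ with $u\in U$ has a cut of size less than $D$ in the graph $G-(N(v)\setminus U)$. An edge is \emph{$D$-linked} if one of its ends lies in a set that is $D$-linked at the other end.
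\end{definition}

\subsection{Counting linked edges}

\begin{proposition}\label{count}
For $0\le D\le n-1$, a graph on $n$ vertices has at most $\binom{n-D}{2}$ edges that are $D$-linked.
\end{proposition}

The proof adapts two ideas from rigidity theory. One is Kalai's induction over vertex links \cite{Kalai2}. The other is the use of vertex connectivity to glue functions that are affine on neighborhoods, due to Gortler, Gotsman, Liu and Thurston \cite{GGLT}. The statement does not involve the field $k$, and we prove it over $\R$.

\begin{proof}
Let $\ell_0,\dots,\ell_D\in\R[V]$ be linear forms whose coefficients are algebraically independent over $\Q$. The degree two part of $\R[V]/(\ell_0,\dots,\ell_D)$ has dimension $\binom{n-D}{2}$. So it suffices to prove the following for all graphs and all $D\ge-1$:
\begin{quote}
If $f\in(\ell_0,\dots,\ell_D)$ is a real linear combination of $D$-linked edges, then $f=0$.
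\end{quote}
We use induction on $D$. For $D=-1$ the ideal is zero. Let $D\ge0$.

\smallskip\noindent{\sf Step 1.} For every vertex $x$, the form $f$ vanishes on all vectors supported on $V\setminus N(x)$.

Put $L=G-N[x]$. Setting the variables in $N(x)$ to zero turns $f$ into the sum $f_L$ of those terms that are edges of $L$. We must show that $f_L=0$.

Suppose $v$ is a vertex of $L$, and $U$ is $D$-linked at $v$ in $G$. Put $G'=G-(N(v)\setminus U)$, a graph containing $x$. A cut $(F,Y)$ for an edge of $G'-N[x]$ gives the cut $(F\cup\{x\},Y)$ for the same edge in $G'$. So $U\cap V(L)$ is $(D-1)$-linked at $v$ in $L$. Thus $f_L$ is a combination of $(D-1)$-linked edges of $L$.

Moreover, $f_L$ lies in the ideal generated by the restrictions of the $\ell_j$ to the variables $V(L)\cup\{x\}$. Solve $\ell_D=0$ for $x$ and substitute. This leaves $f_L$ unchanged, and it turns $\ell_0,\dots,\ell_{D-1}$ into forms on $V(L)$ whose coefficients are again algebraically independent. By induction $f_L=0$.

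\smallskip\noindent{\sf Step 2.} No edge occurs in $f$.

Suppose that $vu$ does, where $u\in U$ and $U$ is $D$-linked at $v$. Let $V'$ be the vertex set of $G'=G-(N(v)\setminus U)$, and restrict all forms to $\R^{V'}$. The restriction $f'$ of $f$ is nonzero. Choose $j$ minimal with $f'\in(\ell_0,\dots,\ell_j)$, so that $0\le j\le D$, and write
$$f'\equiv\ell_j\,y\pmod{(\ell_0,\dots,\ell_{j-1})}$$
with $y$ a linear form.

For $x\in U\cup\{v\}$ put $A_x:=V'\setminus N(x)$. Then $x\in A_x$ and $A_v=V'\setminus U$. Let $P\subseteq U$ be nonempty, and put $Y:=\big(\bigcup_{x\in P}A_x\big)\setminus P$. We have $v\notin P\cup Y$, and all neighbors of $P$ in $\overline{G'}$ lie in $P\cup Y$. So $(\varnothing,Y)$ is a cut in $G'$ for each edge from $v$ to $P$. Hence $|Y|\ge D$, and
$$\Big|\bigcup_{x\in P}A_x\Big|\ge|P|+j.$$

Apply Lemma~\ref{span} from the Appendix to the coefficient matrix $M$ of $\ell_0,\dots,\ell_{j-1}$. It shows that $\ker M$ is spanned by the vectors $\omega_C$ defined there, where $C$ runs over the $(j+1)$-subsets of the sets $A_x$. Step 1 gives
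$$0=f'(\omega_C)=\ell_j(\omega_C)\,y(\omega_C).$$
Up to sign, $\ell_j(\omega_C)$ is a determinant with algebraically independent entries, so $y(\omega_C)=0$. Thus $y$ vanishes on $\ker M$, and $f'\in(\ell_0,\dots,\ell_{j-1})$. This contradicts the choice of $j$, or the fact that $f'\ne0$ if $j=0$.
\end{proof}

\subsection{Quadratic ideals}

\begin{proof}[Proof of Theorem~\ref{main-universal}(i)]
Let $I=I(G)$, where $G$ has $n$ vertices and $g\ge1$ edges. Put $w=w_g$, so that $g>\binom{w+1}{2}$ and $n\ge w+2$. We may assume $w\ge i$, since otherwise $\beta_i(J)=0$. Write $a_v$ for the degree of $v$, and put
$$b_v:=\beta_i(I(G))-\beta_i(I(G-v))=\sum_{W\ni v}\beta_{i,W}(I(G)).$$
By \eqref{colex}, $\beta_i(J_g)-\beta_i(J_{g-a_v})\le a_v\binom wi$. By induction on $g$, it thus suffices to find a vertex with
\begin{equation}\label{goal}
a_v\ge1\qquad\text{and}\qquad b_v\ge\frac{a_v}{6i}\binom wi.
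\end{equation}

Suppose first that some $a_v\ge w+1$. The complex $\Delta(G)$ is disconnected on any set consisting of $v$ and $i+1$ of its neighbors. So $b_v\ge\binom{a_v}{i+1}\ge\frac{a_v}{i+1}\binom wi$, which gives \eqref{goal}. From now on assume that $a_v\le w$ for all $v$.

Let $0\le m\le w$ and $D=n-m-1$. For each vertex $v$, run the following process, starting from $U=N(v)$. As long as $U$ is not $D$-linked at $v$, choose $u\in U$ such that $vu$ has a cut of size less than $D$ in $G-(N(v)\setminus U)$, and remove $u$ from $U$. Let $r_v$ be the number of vertices removed.

If $u$ is removed after $l$ other vertices, Lemma~\ref{cut} applies to a graph on $n-l$ vertices. It gives a contribution of at least $\binom{m-l}{i}$ to $b_v$, in multidegrees that contain $u$ and avoid those $l$ vertices. These sets of multidegrees are disjoint for different $u$, so
\begin{equation}\label{process}
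b_v\ge\sum_{l=0}^{r_v-1}\binom{m-l}{i}.
\end{equation}
If an edge is not $D$-linked, each of its ends is removed in the process of the other. By Proposition~\ref{count},
\begin{equation}\label{excess}
\sum_v r_v\ge2\Big(g-\binom{m+1}{2}\Big).
\end{equation}
It remains to choose $m$. Put $\sigma=w/i$.

\smallskip\noindent{\sf Case 1.} $\sigma\le6$.
Take $m=w$. By \eqref{excess} some $r_v\ge1$. Then $b_v\ge\binom wi$ and $1\le a_v\le w\le6i$, so \eqref{goal} holds.

\smallskip\noindent{\sf Case 2.} $\sigma>6$.
Put $h=\lceil\sigma/3\rceil$, so that $3\le h<\sigma/2\le w/2$, and take $m=w-h$. Since $\binom{m+1}{2}\le\frac mw\binom{w+1}{2}<\frac mw\,g$, inequality \eqref{excess} gives $\sum_vr_v>\frac hw\sum_va_v$. Choose $v$ with $r_v>ha_v/w$. Then $a_v\ge r_v\ge1$, and $s:=\lceil ha_v/w\rceil$ satisfies $1\le s\le\min(r_v,h)$.

For $0\le y\le w$, a union bound gives $\binom{w-y}{i}\ge(1-y/\sigma)\binom wi$. Using this in the first $s$ terms of \eqref{process}, we get
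$$
b_v\Big/\binom wi\ \ge\ s\Big(1-\frac{2h+s-1}{2\sigma}\Big)\ \ge\ \frac{a_v}{i}\cdot\frac h\sigma\Big(1-\frac{3h-1}{2\sigma}\Big).
$$
The last expression is at least $a_v/(6i)$ exactly when $(3h-\sigma)^2\le3h$. This holds because $0\le3h-\sigma<3$ and $h\ge3$.
\end{proof}

\subsection{Arbitrary degree: random restriction}\label{sec-random}

Let $I$ be generated by $g\ge1$ monomials of degree $d$, and put $p=\pd(S/I)$. Brun and R\"omer \cite[Theorem 1.1]{BR} proved that a finitely generated multigraded module of projective dimension $p$ has $j$-th Betti number at least $\binom pj$. Hence
\begin{equation}\label{BR}
\beta_i(I)\ge\binom{p}{i+1}.
\end{equation}
After extending the field, we can factor out a maximal $S/I$-regular sequence of linear forms. This gives a homogeneous ideal in $p$ variables with the same graded Betti numbers as $I$. Therefore
\begin{equation}\label{pd}
g\le\binom{p+d-1}{d},\qquad\text{that is,}\qquad p\ge w_g+1.
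\end{equation}
We amplify these bounds by sampling, as in the probabilistic proof of the crossing number inequality \cite{AZ}.

\begin{proposition}\label{sampling}
If $i\ge d-1$, then
$$\beta_i(I)\ \ge\ \frac{(d-1)!}{e\,(i+d)^{2d-2}}\,\beta_i(J).$$
\end{proposition}

\begin{proof}
Put $\kappa=i+d$ and $\nu=(d!\,g)^{1/d}$. By the definition of $w_j$,
\begin{equation}\label{weights}
w_j^d\le d!\binom{w_j+d-1}{d}\le d!\,(j-1).
\end{equation}

\noindent{\sf Case 1.} $\nu<\kappa^2$.
Then $w:=w_g<\kappa^2$. At most $\binom{m+d-1}{d-1}$ of the $w_j$ equal $m$, so \eqref{colex}, \eqref{BR} and \eqref{pd} give
$$
\beta_i(J)\le\binom{w+d-1}{d-1}\binom{w+1}{i+1}\le\frac{(\kappa^2+d-1)^{d-1}}{(d-1)!}\,\beta_i(I)\le\frac{e\,\kappa^{2d-2}}{(d-1)!}\,\beta_i(I).
$$

\noindent{\sf Case 2.} $\nu\ge\kappa^2$.
Keep each variable independently with probability $\theta=\kappa^2/\nu$. Let $I'$ be the ideal of the $g'$ generators all of whose variables are kept. Define
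$$\psi(y):=\max(y^{1/d}-\kappa,\,0)^{i+1}\qquad(y\ge0).$$
The function $\max(y^{1/d}-\kappa,0)^d$ has nondecreasing derivative, and $i+1\ge d$. Hence $\psi$ is convex.

If $g'\ge1$, then $p'=\pd(S/I')$ satisfies $p'-i\ge(d!\,g')^{1/d}-\kappa$ by \eqref{pd}. So \eqref{BR} gives $(i+1)!\,\beta_i(I')\ge\psi(d!\,g')$, which also holds when $g'=0$. The expected value of $d!\,g'$ is $\theta^d\nu^d=\kappa^{2d}$. By Jensen's inequality, and since $i+1\le\kappa-1$,
$$
(i+1)!\ \mathbb E\,\beta_i(I')\ \ge\ (\kappa^2-\kappa)^{i+1}\ \ge\ \kappa^{2i+2}/e.
$$
On the other hand, \eqref{hochster} and \eqref{degrees} give
$$\mathbb E\,\beta_i(I')=\sum_W\theta^{|W|}\beta_{i,W}(I)\le\theta^\kappa\beta_i(I).$$
Thus $\beta_i(I)\ge\nu^\kappa/\big(e\,\kappa^{2d-2}(i+1)!\big)$. It remains to note that, by \eqref{colex} and \eqref{weights},
\[
\beta_i(J)\le\frac1{i!}\int_0^g(d!\,y)^{i/d}\,dy=\frac{\nu^\kappa}{\kappa\,(d-1)!\,i!}\le\frac{\nu^\kappa}{(d-1)!\,(i+1)!}.\qedhere
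\]
\end{proof}

\subsection{Arbitrary degree: the first syzygies}

For $i<d-1$ the function $\psi$ is not convex. Here we use the skew Bollob\'as theorem of Frankl and Kalai \cite{Frankl, Kalai1}. It states that if sets $A_1,\dots,A_r$ of size at most $d$ and $B_1,\dots,B_r$ of size at most $w$ satisfy $A_j\cap B_j=\varnothing$ for all $j$, and $A_j\cap B_{j'}\ne\varnothing$ for all $j<j'$, then $r\le\binom{w+d}{d}$.

\begin{proposition}\label{small}
For all $i\ge1$,
$$\binom{d(i+1)}{d}\,\beta_i(I)\ \ge\ \sum_{j=1}^g\binom{\lceil w_j/d\rceil}{i}.$$
\end{proposition}

\begin{proof}
For a generator $u$, let $B$ be a smallest set disjoint from $u$ that meets every other generator, and put $h(u)=|B|$. By the theorem just quoted, at most $\binom{w+d}{d}$ generators have $h(u)\le w$.

For each $b\in B$, minimality gives a generator $u_b$ with $u_b\cap B=\{b\}$. Each $u_b$ misses a vertex of $u$. So for some $x\in u$, the set $B_x=\{b\in B:x\notin u_b\}$ has at least $h(u)/d$ elements.

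Let $F=V\setminus(u\cup B)$ and $T\subseteq B_x$. In the complex of $I^F$ induced on $u\cup T$, the set $u$ is a minimal nonface. The face $u\setminus\{x\}$ is a facet, because adding $b\in T$ to it gives a set containing $u_b\setminus F$. So the boundary of $u$ is a $(d-2)$-cycle that does not bound, and $\beta_{|T|,u\cup T}(I^F)\ge1$. By \eqref{localize},
$$\sum_{W\supseteq u}\beta_{i,W}(I)\ge\binom{\lceil h(u)/d\rceil}{i}.$$
Sum over $u$. By \eqref{degrees}, each $W$ is counted at most $\binom{d(i+1)}{d}$ times. Lemma~\ref{sort} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-universal}(ii)]
By Proposition~\ref{sampling}, we may assume $1\le i<d-1$. We may also assume $\beta_i(J)>0$, and then $\beta_i(I)\ge1$ by \eqref{pd}. The terms of \eqref{colex} with $w_j<di$ have a sum bounded in terms of $d$. Each other term satisfies
$$\binom{w_j}{i}\le w_j^i\le(di)^i\binom{\lceil w_j/d\rceil}{i}.$$
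By Proposition~\ref{small}, $\beta_i(J)/\beta_i(I)$ is therefore bounded in terms of $d$.
\end{proof}

\section{PART III. Limits of the lower bounds}

\subsection{Cyclic polytopes}

The following example proves Theorem~\ref{main-universal}(iii).

\begin{example}\label{cyclic}
Let $d,i\ge2$ and $n=i+2d-1$. Let $I$ be the Stanley--Reisner ideal of the boundary of the cyclic $(2d-2)$-polytope with $n$ vertices. By Gale's evenness condition \cite[Theorem 0.7]{Ziegler}, the facets are the unions of $d-1$ disjoint edges of an $n$-cycle. A set lies in such a union exactly when it contains no $d$ pairwise nonadjacent vertices of the cycle. So $I$ is generated by the independent $d$-sets of the cycle, and
$$
g=\binom{n-d}{d}+\binom{n-d-1}{d-1}=\binom{i+d-1}{d}+\binom{i+d-2}{d-1}.
$$
The ring $S/I$ is Gorenstein of codimension $i+1$, so $\beta_i(I)=1$. In \eqref{colex}, the first $\binom{i+d-1}{d}$ numbers $w_j$ are less than $i$, and the others equal $i$. Thus $\beta_i(J)=\binom{i+d-2}{d-1}$.

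For $d=2$, the ideal $I$ is the edge ideal of the antihole on $i+3$ vertices, and $\beta_i(J)=i$.
\end{example}

\subsection{There is no common minimizer}

\begin{proof}[Proof of Theorem~\ref{main-nomin}]
Suppose that $I$ minimizes every Betti number. Then $\pd I\le\pd J=w_g$, so \eqref{pd} gives $p=\pd(S/I)=w_g+1=\sqrt{2g}+O(1)$. Reduce to $p$ variables as in Section~\ref{sec-random}. Counting linear syzygies gives
\begin{equation}\label{linear}
\beta_1(I)\ge pg-\binom{p+2}{3}=\frac{2\sqrt2}{3}\,g^{3/2}+O(g).
\end{equation}

Now put $s=\lfloor\sqrt{g/5}\rfloor$ and $r=g-5s^2$. For large $g$ we have $0\le r\le10s\le s^2$. Take disjoint sets $A_1,\dots,A_5$ of size $s$, and join cyclically consecutive sets completely. Add a Ferrers graph with $r$ edges between $A_1$ and $A_3$, that is, a bipartite graph with nested neighborhoods. The resulting graph $G$ has $g$ edges.

No two edges of $G$ form an induced matching. Indeed, the neighborhoods of the ends of an edge between consecutive sets cover four of the sets, and the fifth is independent. Two edges of the Ferrers graph are excluded by the nesting.

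By \eqref{hochster} and \eqref{degrees}, only three-element sets then contribute to $\beta_1(I(G))$. An induced path contributes $1$ and a triangle contributes $2$. Every degree $a_v$ lies between $2s$ and $3s$, and $\sum_v(a_v-2s)=2r$. Therefore
$$
\beta_1(I(G))\le\sum_v\binom{a_v}{2}=10s^3+O(s^2)=\frac{2}{\sqrt5}\,g^{3/2}+O(g).
$$
Since $2/\sqrt5<2\sqrt2/3$, comparison with \eqref{linear} gives $\beta_1(I(G))<\beta_1(I)$ for large $g$, a contradiction.
\end{proof}

\subsection{A tripartite example}

The colex lower bound for bipartite graphs does not extend to $d$-partite hypergraphs.

\begin{example}
Let
$$I=(a_1b_1c_2,\ a_1b_2c_2,\ a_1b_2c_1,\ a_2b_2c_1,\ a_2b_1c_1,\ a_2b_1c_2).$$
Label the vertices of a solid hexagon by these generators, in this cyclic order. The cells whose labels divide a given monomial form the empty set, a path, or the whole hexagon, and distinct cells have distinct labels. So the hexagon supports a minimal resolution \cite[Proposition 4.5]{MS}. The Betti numbers of $I$ are $(6,6,1)$, while those of $J$ are $(6,7,2)$.
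\end{example}

\section{EPILOGUE: Further questions}

Theorem~\ref{main-universal} falls short of an exact constant, and Example~\ref{cyclic} suggests one.

\begin{question}
Does every monomial ideal generated in degree $d$ satisfy
$$\beta_i(I)\ge\beta_i(J)\Big/\binom{i+d-2}{d-1}\qquad\text{for all }i\ge2\,?$$
\end{question}

For $d=2$ we have proved this up to a factor of $6$. For $d\ge3$ we do not know whether the exponent $2d-2$ can be lowered to $d-1$.

The proof of Theorem~\ref{main-nomin} shows that the colex lower bound fails by a constant factor even as $g\to\infty$.

\begin{question}
Is the least value of $\beta_1(I(G))$ over graphs with $g$ edges asymptotic to $\frac{2}{\sqrt5}\,g^{3/2}$?
\end{question}

\section{Appendix}

\subsection{A spanning lemma}

This lemma was used in the proof of Proposition~\ref{count}. The application of Hall's theorem in it is familiar from generator matrices of MDS codes with prescribed zeros; see \cite{DSY}.

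Let $M$ be a real matrix with $j\ge0$ rows and with columns indexed by an $n$-set $V$. For a $(j+1)$-set $C\subseteq V$, let $\omega_C\in\ker M$ be the vector supported on $C$ given by Cramer's rule. Its entries are the signed $j\times j$ minors on the columns in $C$. For $j=0$ it is a unit vector.

\begin{lemma}\label{span}
Let $U\subseteq V$ be nonempty, and for each $x\in U$ let $A_x\subseteq V$ contain $x$. Assume that $|\bigcup_{x\in P}A_x|\ge|P|+j$ for every nonempty $P\subseteq U$. If the entries of $M$ are algebraically independent over $\Q$, then $\ker M$ is spanned by those $\omega_C$ for which $C$ lies in $V\setminus U$ or in some $A_x$.
\end{lemma}

\begin{proof}
We must show that these vectors have rank $n-j$. Their entries are integer polynomials in the entries of $M$, so it suffices to find one real matrix $M$ for which this holds.

The hypothesis for $P=U$ gives $n-j-|U|\ge0$. Form an $(n-j)\times n$ matrix $\Omega$ with one row supported on each $A_x$, and with $n-j-|U|$ further rows supported on $V\setminus U$. Fill the permitted positions with algebraically independent real numbers.

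Any $r\ge1$ rows of $\Omega$ together meet at least $r+j$ columns. For rows of the first kind this is the hypothesis. The rows indexed by $P\subseteq U$, together with $s\ge1$ rows of the second kind, meet at least $|P|+n-|U|\ge|P|+s+j$ columns. So Hall's condition survives the deletion of any $j$ columns, and all maximal minors of $\Omega$ are nonzero.

Choose $M$ so that its kernel is the row space of $\Omega$. Up to signs and a common nonzero factor, the maximal minors of $M$ are the complementary minors of $\Omega$, so they too are nonzero. Consequently a vector in $\ker M$ supported on at most $j$ coordinates is zero. A vector in $\ker M$ supported on a larger set $A$ is a combination of the $\omega_C$ with $C\subseteq A$: fix a $j$-subset $C_0\subset A$, and use $\omega_{C_0\cup\{a\}}$ to clear each coordinate $a\in A\setminus C_0$. Applying this to the rows of $\Omega$ shows that the given vectors span $\ker M$.
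\end{proof}

\end{document}
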